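# The boundary of the Jack graph from a commutator identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pieri rule for Jack symmetric functions assigns positive multiplicities to the edges of the Young graph. Kerov, Okounkov and Olshanski proved that the Martin boundary of this graph is the Thoma simplex. They deduced an integral representation of non-negative harmonic functions and the classification of Jack-positive specializations.

We give a short proof of all three statements, for every $\theta>0$, with no use of shifted Jack polynomials. Besides the Pieri rule, we need only one property of Jack polynomials: they are eigenfunctions of the Laplace–Beltrami operator. The asymptotics of the Martin kernel is read off from the second-order part of that operator.

## 1. The main result

Our notation for partitions and symmetric functions is that of [12], except that Macdonald's Jack parameter is our $1/\theta$. The definitions are collected in the Appendix. We write $\Lambda$ for the real algebra of symmetric functions, $p_k$ for the power sums, and $P_\mu=P_\mu(x;\theta)$ for the Jack functions. The parameter $\theta>0$ is fixed throughout.

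The purpose of this note is to give a simple proof of the following theorem of Kerov, Okounkov and Olshanski [7].

**Theorem A.** *For an algebra homomorphism $\varphi:\Lambda\to\mathbb R$ with $\varphi(p_1)=1$, conditions (1) and (2) below are equivalent.*

(1) *$\varphi(P_\mu)\ge0$ for every partition $\mu$.*

(2) *There are sequences $\alpha_1\ge\alpha_2\ge\dots\ge0$ and $\beta_1\ge\beta_2\ge\dots\ge0$ with $\sum\alpha_i+\sum\beta_i\le1$ such that*
$$
\varphi(p_k)=\sum_{i\ge1}\alpha_i^k+(-\theta)^{k-1}\sum_{i\ge1}\beta_i^k,\qquad k=2,3,\dots
$$

*Moreover, $\varphi$ determines both sequences.*

We also prove the potential-theoretic form of the theorem, stated as Theorem B in Section 2. It describes the whole Martin boundary of the Jack graph and all non-negative harmonic functions.

For $\theta=1$, Theorem A is the Edrei–Thoma theorem [1], [5], [21]. Other proofs of that case are given in [22], [14], [3].

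For general $\theta$, the proof in [7] follows the asymptotic method of Vershik and Kerov [22], and it obtains the Martin kernel from the theory of shifted Jack polynomials. This takes four steps:

- the existence of the shifted polynomials [17];
- the identification of their top terms with Jack polynomials, by difference equations [10] or by a tableau formula [15];
- the formula for skew dimensions [16];
- an estimate for shifted symmetric polynomials on large diagrams [7, Section 7].

Matveev [13] proved the analogue of Theorem A for Macdonald functions with $|q|,|t|<1$, of which the Jack functions are a limiting case. He removes the poles and zeros of a generating function one at a time and then proves a diffusivity estimate for random diagrams. This does not give the asymptotics of the Martin kernel. The corresponding law of large numbers, for $0\le q,t<1$, is a separate recent result of Gorin [6].

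We keep the method of [22], but replace the four steps above by the following argument. Let $C_k$ be the operator that multiplies $P_\lambda$ by the sum of the $(k-1)$-st powers of the $\theta$-contents of $\lambda$. A computation of leading terms of differential operators shows that
$$
[\dots[[C_k,\underbrace{p_1],p_1],\dots,p_1]}_{k}=(k-1)!\,p_k. \tag{1.1}
$$
Consequently, on a function $p_1^{\,l}f$ with $l$ large, the operator $C_k$ acts to leading order by replacing $k$ of the factors $p_1$ with one factor $p_k$. The other terms need not be computed, because the Martin kernel is bounded. The limit of the kernel follows at once. We use no formula for dimensions or for Pieri coefficients, and we never need to know that the kernel is given by a polynomial in the row lengths.

The operators involved are known. Lassalle [11] used the commutator $[C_2,p_1]$ to compute Jack characters, and iterated commutators with $C_2$ appear in [4]. The operators $C_k$, the relation (3.3) below, and the filtration by order belong to the work of Schiffmann and Vasserot [18]; see the summary in [2, Section 1]. We claim no novelty for (1.1) as a statement about their algebra, but we prove it directly. For $\theta=1$, Thibon [20] applies explicit differential operators to the functions $p_1^{\,l}f$ in order to multiply conjugacy classes; his treatment of general $\theta$ draws on [16]. Power sums of contents enter the asymptotics already in [8] and [7]. The soft arguments in Lemma 2.1 and Section 5 are standard and follow [7]. What appears to be new is the direct passage from (1.1) to the boundary, made in Lemma 4.1.

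The paper is arranged as follows. Section 2 introduces the Jack graph and states Theorem B. The identity (1.1) is proved in Section 3, and the asymptotics of the Martin kernel in Section 4. Theorems B and A are deduced in Section 5. The Appendix includes a proof of the classical eigenfunction equation, so that the only property of Jack functions we quote is the Pieri rule that defines the graph.

## 2. The Jack graph and its boundary

Let $\mathbb Y_n$ be the set of Young diagrams with $n$ boxes, and let $\mathbb Y=\bigcup_{n\ge0}\mathbb Y_n$. The notation $\lambda\nearrow\nu$ means that $\nu$ is $\lambda$ with one box added. The Pieri rule [12, VI, (6.24) and (10.10)] says that
$$
p_1P_\lambda=\sum_{\nu:\,\lambda\nearrow\nu}\varkappa(\lambda,\nu)\,P_\nu,\qquad \varkappa(\lambda,\nu)>0. \tag{2.1}
$$
The *Jack graph* has vertex set $\mathbb Y$ and edges $\lambda\nearrow\nu$ of multiplicity $\varkappa(\lambda,\nu)$.

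The weight of a directed path is the product of the multiplicities of its edges. Let $\dim(\mu,\nu)$ be the total weight of the paths from $\mu$ to $\nu$, and put $\dim\nu=\dim(\varnothing,\nu)>0$. Iterating (2.1) gives
$$
p_1^{\,n-m}P_\mu=\sum_{\nu\in\mathbb Y_n}\dim(\mu,\nu)\,P_\nu,\qquad \mu\in\mathbb Y_m,\quad n\ge m. \tag{2.2}
$$
The *Martin kernel* is $K(\mu,\nu)=\dim(\mu,\nu)/\dim\nu$. The paths from $\varnothing$ to $\nu$ that pass through $\mu$ have total weight $\dim\mu\cdot\dim(\mu,\nu)$. Therefore
$$
0\le K(\mu,\nu)\le\frac1{\dim\mu}. \tag{2.3}
$$

The *Martin boundary* consists of those pointwise limits of the functions $K(\,\cdot\,,\nu)$ which are not themselves of this form. It carries the topology of pointwise convergence. We denote by $\mathcal H$ the set of functions $\varphi:\mathbb Y\to[0,\infty)$ with $\varphi(\varnothing)=1$ that are *harmonic*, that is,
$$
\varphi(\lambda)=\sum_{\nu:\,\lambda\nearrow\nu}\varkappa(\lambda,\nu)\,\varphi(\nu),\qquad\lambda\in\mathbb Y. \tag{2.4}
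$$

**Definition.** Let $\Delta$ be the set of sequences $\alpha_1\ge\alpha_2\ge\dots\ge0$ with $\sum\alpha_i\le1$. Under coordinatewise convergence it is compact and metrizable. The *Thoma simplex* is the closed subset
$$
\Omega=\Big\{(\alpha;\beta)\in\Delta^2:\ \sum\alpha_i+\sum\beta_i\le1\Big\}.
$$
Each $\omega=(\alpha;\beta)\in\Delta^2$ defines a homomorphism $f\mapsto f(\omega)$ from $\Lambda$ to $\mathbb R$ by
$$
p_1(\omega)=1,\qquad p_k(\omega)=\sum_i\alpha_i^k+(-\theta)^{k-1}\sum_i\beta_i^k\quad(k\ge2). \tag{2.5}
$$
A diagram $\nu\in\mathbb Y_n$, $n\ge1$, is represented by its normalized row and column lengths,
$$
\omega_\nu=\Big(\frac{\nu_1}n,\frac{\nu_2}n,\dots\,;\ \frac{\nu'_1}n,\frac{\nu'_2}n,\dots\Big)\in\Delta^2 .
$$

The paper [7] uses normalized Frobenius coordinates instead. Their $i$-th entries differ from ours by at most $i/n$, so the two notions of convergence agree as $n\to\infty$. The next statement combines Theorems B and 8.1 of [7].

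**Theorem B.** (a) *Let $\nu$ run through a sequence of diagrams with $|\nu|\to\infty$. The functions $K(\,\cdot\,,\nu)$ converge pointwise if and only if the points $\omega_\nu$ converge. In that case $\omega=\lim\omega_\nu$ lies in $\Omega$, and $K(\mu,\nu)\to P_\mu(\omega)$ for all $\mu$.*

(b) *Put $\varphi_\omega(\mu)=P_\mu(\omega)$. The map $\omega\mapsto\varphi_\omega$ is a homeomorphism of $\Omega$ onto the Martin boundary, and its values lie in $\mathcal H$.*

(c) *The formula*
$$
\varphi(\mu)=\int_\Omega P_\mu(\omega)\,M(d\omega) \tag{2.6}
$$
*defines a bijection from the Borel probability measures $M$ on $\Omega$ onto $\mathcal H$.*

Before turning to the proof, we record two properties of the functions $f(\omega)$.

**Lemma 2.1.** *The functions $\omega\mapsto f(\omega)$, $f\in\Lambda$, are continuous on $\Delta^2$ and separate its points.*

*Proof.* We have $\alpha_i,\beta_i\le1/i$, so the series (2.5) converge uniformly. This gives continuity.

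The numbers $p_2(\omega),p_3(\omega),\dots$ are the moments of orders $0,1,\dots$ of the finite signed measure
$$
\sum_i\alpha_i^2\,\delta_{\alpha_i}-\theta\sum_i\beta_i^2\,\delta_{-\theta\beta_i}
$$
on $[-\theta,1]$, a variant of the Thoma measure of [14]. By the Weierstrass theorem they determine this measure. For $t>0$, its masses at $t$ and at $-\theta t$ show how many times $t$ occurs in $\alpha$ and in $\beta$. ∎

## 3. The Laplace–Beltrami operator and the commutator identity

The *$\theta$-content* of the box $\square=(i,j)$ in row $i$ and column $j$ is $c(\square)=(j-1)-\theta(i-1)$. For $k\ge1$, define a linear operator $C_k$ on $\Lambda$ by
$$
C_kP_\lambda=C_k(\lambda)\,P_\lambda,\qquad C_k(\lambda)=\sum_{\square\in\lambda}c(\square)^{k-1}.
$$
Here $0^0=1$, so that $C_1(\lambda)=|\lambda|$.

In $N$ variables, with $\partial_i=\partial/\partial x_i$, the Laplace–Beltrami operator is
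$$
D_N=\frac12\sum_i x_i^2\partial_i^2+\theta\sum_{i<j}\frac{x_ix_j}{x_i-x_j}\,(\partial_i-\partial_j). \tag{3.1}
$$
The classical eigenfunction equation ([19, Theorem 3.1]; see Section A.2 for a proof) is
$$
D_NP_\lambda(x_1,\dots,x_N)=C_2(\lambda)\,P_\lambda(x_1,\dots,x_N). \tag{3.2}
$$
In other words, $C_2$ becomes $D_N$ when we set $x_{N+1}=x_{N+2}=\dots=0$.

We identify a function with the operator of multiplication by it. For an operator $X$ we write
$$
\nabla X=[X,p_1]=Xp_1-p_1X.
$$

**Theorem 3.1.** *For every $k\ge1$ we have $\nabla^kC_k=(k-1)!\,p_k$, and hence $\nabla^{k+1}C_k=0$.*

*Proof.* Put $A_k=\nabla C_k$. By (2.1),
$$
A_kP_\lambda=\sum_{\nu:\,\lambda\nearrow\nu}c(\nu/\lambda)^{k-1}\,\varkappa(\lambda,\nu)\,P_\nu,
$$
where $\nu/\lambda$ is the added box. Taking the commutator with $C_2$ multiplies each term by $C_2(\nu)-C_2(\lambda)=c(\nu/\lambda)$. Thus
$$
A_1=p_1,\qquad A_{k+1}=[C_2,A_k]. \tag{3.3}
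$$

We must show that $\nabla^{k-1}A_k=(k-1)!\,p_k$. By (3.3), the left side is built from $C_2$ and $p_1$ alone. A symmetric function is determined by its restrictions to finitely many variables. So it suffices to prove the identity in $N$ variables for every $N$, with $A_k$ defined by (3.3) and $D_N$ in place of $C_2$.

All operators are now differential operators with rational coefficients. The commutator of two such operators, of orders at most $a$ and $b$, has order at most $a+b-1$; an operator of negative order is zero. We claim that
$$
A_k=\sum_ix_i^k\partial_i^{k-1}+(\text{terms of order}\le k-2). \tag{3.4}
$$
This is clear for $k=1$. Assume it for some $k$. The first-order part of $D_N$ and the lower terms of $A_k$ contribute to $[D_N,A_k]$ only in orders $\le k-1$. What remains is a sum of commutators in one variable, and the Leibniz rule gives
$$
\big[\tfrac12x^2\partial^2,\ x^k\partial^{k-1}\big]=\big(k-(k-1)\big)\,x^{k+1}\partial^k+(\text{terms of order}\le k-1).
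$$
This proves (3.4) for $k+1$.

Finally, $\nabla$ lowers the order, so $\nabla^{k-1}$ annihilates the lower terms in (3.4). Since $\nabla(x_i^k\partial_i^r)=r\,x_i^k\partial_i^{r-1}$, it takes the leading term to $(k-1)!\sum_ix_i^k$. ∎

## 4. The asymptotics of the Martin kernel

In this section $\nu$ is a diagram with $n\ge1$ boxes. The constants in $O(\cdot)$ may depend on $\theta$ and on the fixed data $\mu$, $k$, $f$, but never on $\nu$.

**Theorem 4.1.** *For every $\mu\in\mathbb Y$,*
$$
K(\mu,\nu)=P_\mu(\omega_\nu)+O(1/n).
$$

For $f\in\Lambda$ homogeneous of degree $m\le n$, put
$$
\langle f\rangle_\nu=\frac{\text{the coefficient of }P_\nu\text{ in }p_1^{\,n-m}f}{\dim\nu}.
$$
By (2.2), $\langle P_\mu\rangle_\nu=K(\mu,\nu)$, and in particular $\langle1\rangle_\nu=1$. Expanding $f$ in Jack functions and using (2.3), we get
$$
\langle f\rangle_\nu=O(1)\quad\text{for each fixed } f. \tag{4.1}
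$$
The theorem will follow from two lemmas.

**Lemma 4.1.** *Let $k\ge1$, and let $f$ be homogeneous of degree $m$. For $n\ge m+k$,*
$$
\langle p_kf\rangle_\nu=\frac{k\,C_k(\nu)}{n^k}\,\langle f\rangle_\nu+O(1/n).
$$

*Proof.* For any operator $X$ we have $Xp_1=p_1X+\nabla X$. Induction on $l$ gives
$$
Xp_1^{\,l}=\sum_{r=0}^l\binom lr\,p_1^{\,l-r}\,\nabla^rX .
$$
Take $X=C_k$ and $l=n-m$, and apply both sides to $f$. By Theorem 3.1 the terms with $r>k$ vanish, so
$$
C_k\big(p_1^{\,n-m}f\big)=\sum_{r=0}^k\binom{n-m}r\,p_1^{\,n-m-r}g_r,\qquad g_r=(\nabla^rC_k)f .
$$
The function $g_r$ is homogeneous of degree $m+r$ and does not depend on $n$. Moreover, $g_k=(k-1)!\,p_kf$.

Compare the coefficients of $P_\nu$ and divide by $\dim\nu$. As $C_k$ is diagonal in the Jack basis, we obtain
$$
C_k(\nu)\,\langle f\rangle_\nu=\sum_{r=0}^k\binom{n-m}r\langle g_r\rangle_\nu=\frac{n^k}{k}\,\langle p_kf\rangle_\nu+O(n^{k-1}).
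$$
The last step uses (4.1) for $g_0,\dots,g_k$. ∎

**Lemma 4.2.** *For every $k\ge1$,*
$$
\frac{k\,C_k(\nu)}{n^k}=p_k(\omega_\nu)+O(1/n).
$$

*Proof.* For $k=1$ we have $C_1(\nu)/n=1=p_1(\omega_\nu)$. Let $k\ge2$.

For a box $\square=(i,j)$ of $\nu$, put $u=j-1$ and $v=i-1$. The diagram contains an $i\times j$ rectangle, so each of $u$, $v$ and $uv$ is at most $n$. Hence every monomial in $u,v$ of degree $k-1$ that is divisible by $uv$ is at most $n^{k-2}$. It follows that
$$
c(\square)^{k-1}=(u-\theta v)^{k-1}=u^{k-1}+(-\theta)^{k-1}v^{k-1}+O(n^{k-2}).
$$
Sum this over the $n$ boxes, taking the first term by rows and the second by columns. For a row or column of length $L$, comparison with an integral gives
$$
0\le L^k-k\sum_{t=0}^{L-1}t^{k-1}\le kL^{k-1}.
$$
Both $\sum_i\nu_i^{k-1}$ and $\sum_j(\nu'_j)^{k-1}$ are at most $n^{k-1}$. Therefore
$$
k\,C_k(\nu)=\sum_i\nu_i^k+(-\theta)^{k-1}\sum_j(\nu'_j)^k+O(n^{k-1}),
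$$
as required. ∎

*Proof of Theorem 4.1.* We may assume $n\ge|\mu|$, since this excludes only finitely many $\nu$. The two lemmas and (4.1) give
$$
\langle p_kf\rangle_\nu=p_k(\omega_\nu)\,\langle f\rangle_\nu+O(1/n).
$$
The numbers $p_k(\omega_\nu)$ are bounded, and $\langle1\rangle_\nu=1$. Induction on the number of factors now shows that $\langle f\rangle_\nu=f(\omega_\nu)+O(1/n)$ for every product $f$ of power sums. By linearity the same holds for $f=P_\mu$. ∎

## 5. Limits of Young diagrams and the proofs of Theorems A and B

From here on, only compactness arguments are needed.

**Lemma 5.1.** *The limits of sequences $\omega_\nu$ with $|\nu|\to\infty$ are exactly the points of $\Omega$.*

*Proof.* The first $r$ rows and the first $r$ columns of $\nu\in\mathbb Y_n$ share at most $r^2$ boxes. Hence the coordinates of $\omega_\nu$ satisfy
$$
\sum_{i\le r}(\alpha_i+\beta_i)\le1+\frac{r^2}n. \tag{5.1}
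$$
Letting $n\to\infty$ and then $r\to\infty$, we see that every limit lies in $\Omega$.

Conversely, let $(\alpha;\beta)\in\Omega$ and $\gamma=1-\sum\alpha_i-\sum\beta_i$. For $s=1,2,\dots$, let $\nu$ be the union of three Young diagrams:

- the diagram with rows $\lfloor\alpha_is^4\rfloor$, $i\le s$;
- the diagram with columns $\lfloor\beta_is^4\rfloor$, $i\le s$;
- the square of side $\lfloor s^2\sqrt\gamma\rfloor$.

Their sizes add up to $(1+o(1))s^4$, and any two of them share at most $s^3$ boxes. So $|\nu|=(1+o(1))s^4$. For fixed $i$ we have $\nu_i=\alpha_is^4+O(s^2)$ and $\nu'_i=\beta_is^4+O(s^2)$. Thus $\omega_\nu\to(\alpha;\beta)$. ∎

*Proof of Theorem B.* (a) Suppose $\omega_\nu\to\omega$. Then $\omega\in\Omega$ by Lemma 5.1, and $K(\mu,\nu)\to P_\mu(\omega)$ by Theorem 4.1 and continuity.

Suppose instead that the functions $K(\,\cdot\,,\nu)$ converge. By what was just proved, each $P_\mu$ takes the same value at all limit points of the sequence $\omega_\nu$. The $P_\mu$ span $\Lambda$, so these limit points coincide by Lemma 2.1. As $\Delta^2$ is compact, the sequence converges.

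(b) Let $\omega\in\Omega$. By Lemma 5.1 and (a), the function $\varphi_\omega$ is a limit of functions $K(\,\cdot\,,\nu)$, so it is non-negative. Evaluating (2.1) at $\omega$ shows that it is harmonic, and $\varphi_\omega(\varnothing)=1$. Thus $\varphi_\omega\in\mathcal H$. No function $K(\,\cdot\,,\nu)$ is harmonic, because (2.4) fails at $\lambda=\nu$. Hence $\varphi_\omega$ lies in the Martin boundary.

Conversely, the sets $\mathbb Y_n$ are finite, so every boundary point is a limit along a sequence with $|\nu|\to\infty$. By (a) it equals $\varphi_\omega$ for some $\omega\in\Omega$. The map $\omega\mapsto\varphi_\omega$ is continuous and injective by Lemma 2.1. Since $\Omega$ is compact, it is a homeomorphism onto the boundary.

(c) By (b), every integral (2.6) belongs to $\mathcal H$. The functions $P_\mu(\omega)$ span an algebra containing the constants, which is dense in $C(\Omega)$ by Lemma 2.1 and the Stone–Weierstrass theorem. So different measures give different functions.

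Now let $\varphi\in\mathcal H$. Iterating (2.4), we find for $n\ge|\mu|$ that
$$
\varphi(\mu)=\sum_{\nu\in\mathbb Y_n}K(\mu,\nu)\,\dim\nu\;\varphi(\nu).
$$
The case $\mu=\varnothing$ shows that $M_n=\sum_{\nu\in\mathbb Y_n}\dim\nu\;\varphi(\nu)\,\delta_{\omega_\nu}$ is a probability measure on $\Delta^2$. By Theorem 4.1,
$$
\varphi(\mu)=\int_{\Delta^2}P_\mu(\omega)\,M_n(d\omega)+O(1/n). \tag{5.2}
$$
Let $M$ be a weak limit of a subsequence of the $M_n$. Fix $r$ and $\varepsilon>0$. By (5.1), the open set where $\sum_{i\le r}(\alpha_i+\beta_i)>1+\varepsilon$ is $M_n$-null for large $n$, and hence it is $M$-null. Thus $M$ is concentrated on $\Omega$. Passing to the limit in (5.2) gives (2.6). ∎

*Proof of Theorem A.* Condition (2) says that $\varphi$ is the homomorphism $f\mapsto f(\omega)$ for some $\omega\in\Omega$. This implies (1) by Theorem B(b), and $\omega$ is unique by Lemma 2.1.

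Assume (1). By (2.1) and the equality $\varphi(p_1)=1$, the function $\mu\mapsto\varphi(P_\mu)$ lies in $\mathcal H$. Theorem B(c) and linearity give a probability measure $M$ with $\varphi(f)=\int_\Omega f(\omega)\,M(d\omega)$ for all $f\in\Lambda$. We finish with the variance argument of Kerov and Vershik, as in [7]. Since $\varphi$ is multiplicative,
$$
\int_\Omega\big(p_k(\omega)-\varphi(p_k)\big)^2\,M(d\omega)=\varphi\Big(\big(p_k-\varphi(p_k)\big)^2\Big)=0
$$
for every $k$. So $M$-almost every $\omega\in\Omega$ satisfies $p_k(\omega)=\varphi(p_k)$ for all $k$. Any such $\omega$ gives (2). ∎

**Remarks.** The uniqueness in Theorem B(c) shows that every $\varphi_\omega$ is an extreme point of $\mathcal H$. Thus the minimal boundary is the whole Martin boundary. It also shows that the full sequence $M_n$ converges to $M$.

The argument covers $\theta=0$ as well. There $P_\lambda$ is the monomial function $m_\lambda$, for which (2.1) and (3.2) are immediate. The functions (2.5) no longer depend on $\beta$, but they still determine $\alpha$. One obtains Kingman's theorem [9], that is, the bijection (2.6) with $\Delta$ in place of $\Omega$.

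## Appendix

Everything in this appendix is classical; see [12, Chapter VI] and [19].

### A.1. Diagrams and Jack functions

A partition $\lambda$ is identified with its diagram $\{(i,j):1\le j\le\lambda_i\}$. It has $|\lambda|$ boxes and $l(\lambda)$ rows, and its column lengths are $\lambda'_j$. For partitions of equal size, $\mu\le\lambda$ means that $\mu_1+\dots+\mu_r\le\lambda_1+\dots+\lambda_r$ for all $r$.

The power sums $p_k=\sum_ix_i^k$ freely generate $\Lambda$. The products $p_\lambda=\prod_{i\le l(\lambda)}p_{\lambda_i}$ form a basis of $\Lambda$, and so do the monomial symmetric functions $m_\lambda$. Put $z_\lambda=\prod_kk^{r_k}r_k!$, where $r_k$ is the number of parts of $\lambda$ equal to $k$. The formula
$$
(p_\lambda,p_\mu)=\delta_{\lambda\mu}\,z_\lambda\,\theta^{-l(\lambda)}
$$
defines a positive definite scalar product. The adjoint of multiplication by $p_k$ is $p_k^\perp=(k/\theta)\,\partial/\partial p_k$.

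The Jack functions form the unique orthogonal basis with $P_\lambda\in m_\lambda+V_\lambda$, where $V_\lambda$ is the span of the $m_\mu$ with $\mu<\lambda$. The $P_\mu$ with $\mu<\lambda$ also span $V_\lambda$, so $P_\lambda$ is orthogonal to $V_\lambda$.

### A.2. The eigenfunction equation

We verify (3.2). From (3.1), with $a,b$ running over positive integers,
$$
D_Np_k=\frac{(1-\theta)k(k-1)}2\,p_k+\frac{\theta k}2\sum_{a+b=k}p_ap_b,\qquad
\sum_ix_i^2(\partial_ip_a)(\partial_ip_b)=ab\,p_{a+b}.
$$
By the chain rule, $D_N$ acts on symmetric polynomials as the restriction to $N$ variables of the operator
$$
D=\frac{\theta^2}2\sum_{a,b}\big(p_{a+b}\,p_a^\perp p_b^\perp+p_ap_b\,p_{a+b}^\perp\big)+\frac{\theta(1-\theta)}2\sum_a(a-1)\,p_ap_a^\perp
$$
on $\Lambda$. This operator is visibly self-adjoint.

Next, the operator $\frac{xy}{x-y}(\partial_x-\partial_y)$ multiplies $x^by^b$ by $-b$. For $a>b\ge0$ it takes $x^ay^b+x^by^a$ to
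$$
-b\,(x^ay^b+x^by^a)+(a-b)\sum_{b<t<a}x^ty^{a+b-t}.
$$
In the last sum the two exponents have moved closer together, which strictly lowers a partition in the order $\le$. Hence, modulo $V_\lambda$,
$$
Dm_\lambda\equiv\Big(\sum_i\frac{\lambda_i(\lambda_i-1)}2-\theta\sum_{i<j}\lambda_j\Big)\,m_\lambda=C_2(\lambda)\,m_\lambda .
$$
It follows that $D$ preserves $V_\lambda$, and that $DP_\lambda-C_2(\lambda)P_\lambda$ lies in $V_\lambda$. This difference is also orthogonal to $V_\lambda$, because $P_\lambda$ is and $D$ is self-adjoint. So it vanishes, which proves (3.2).
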